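\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\ASM}{ASM}
\DeclareMathOperator{\DPP}{DPP}
\DeclareMathOperator{\ASym}{ASym}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[The ASM-DPP relation with all spectral parameters]{A bijective proof of the ASM-DPP relation:\\ four statistics, reflection, and all spectral parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bijection between $n\times n$ alternating sign matrices and descending plane partitions with parts at most $n$. It has no auxiliary factors, it preserves the four statistics of Behrend, Di Francesco and Zinn-Justin, and it turns the reflection of matrices into the involution of Mills, Robbins and Rumsey. It is derived from a new identity, which we also prove bijectively: the partition function of the six-vertex model with domain wall boundary conditions, with all $2n$ spectral parameters, is a generating function of descending plane partitions with local weights. The constructions use signed sets and the involution principle.
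\end{abstract}

\maketitle

\section{Introduction}

In 1983, Mills, Robbins and Rumsey \cite{MRR} conjectured that alternating sign matrices and descending plane partitions are equinumerous. They also predicted what a correspondence between the two should do: it should preserve three statistics, and it should respect a natural involution on each side. The enumerative statements have since been proved by computation. The first bijective proof of the equinumerosity is due to Fischer and Konvalinka \cite{FK1,FK2}. It keeps track of one of the statistics. In this paper we construct a bijection that has all the predicted properties.

An \emph{alternating sign matrix} (ASM) is a square matrix with entries $0,\pm1$ whose non-zero entries alternate in sign and add up to $1$ along every row and column. For an ASM $A$, let $L_{ij}$ be the sum of the entries to the left of $A_{ij}$, and $U_{ij}$ the sum of the entries above it. Both are $0$ or $1$. A \emph{descending plane partition} (DPP) is a possibly empty shifted array of positive integers, called parts, with weakly decreasing rows and strictly decreasing columns, in which the first part of a row exceeds the length of that row but not the length of the row above. The $p$-th part of a row is \emph{special} if it is smaller than $p$. We write $\ASM_n$ for the set of $n\times n$ ASMs and $\DPP_n$ for the set of DPPs with parts at most $n$. By \cite{And,Zei,Kup}, both have $\prod_{j=0}^{n-1}(3j+1)!/(n+j)!$ elements; we will not use this.

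The statistics are the following.
\begin{center}
\begin{tabular}{c|l|l}
 & $A\in\ASM_n$: number of & $D\in\DPP_n$: number of\\ \hline
$\nu$ & zeros with $L_{ij}=U_{ij}=1$ & non-special parts\\
$\mu$ & entries $-1$ & special parts\\
$\rho_1$ & zeros left of the $1$ in the first row & parts $n$\\
$\rho_2$ & zeros right of the $1$ in the last row & parts $n-1$ and rows of length $n-1$
\end{tabular}
\end{center}
Equivalently, $\nu(A)=\sum_{i<i',\,j'\le j}A_{ij}A_{i'j'}$ is the generalized inversion number. Let $A^*$ be $A$ with the order of the columns reversed. Let $D\mapsto D^*$ be the involution on $\DPP_n$ from \cite{MRR}, which we describe in Section~\ref{sec:refl}.

\subsection*{The ASM-DPP bijection}
Since we are interested in the maps themselves, we state results as Problems and prove them by Constructions, following \cite{FK1,FK2}. Our first main result is a solution of the following.

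\begin{problem}\label{main}
Given $n\ge2$, construct a bijection $\Phi\colon\ASM_n\longrightarrow\DPP_n$ that preserves $\nu,\mu,\rho_1,\rho_2$ and satisfies $\Phi(A^*)=\Phi(A)^*$ for all $A$.
\end{problem}

For comparison, \cite[Problem 2]{FK2} is a bijection
$$\DPP_{n-1}\times\ASM_{n,i}\longrightarrow\ASM_{n,1}\times\DPP_{n,i},$$
where the second index prescribes $\rho_1=i-1$. Inoue \cite{Ino} refined the ASM half of that construction. Striker \cite{Str} and Fulmek \cite{Ful} gave direct bijections for $\mu=0$. A recent preprint of Schlosser \cite{Sch} presents a bijection by local rules that preserves $\nu,\mu,\rho_1$, working in the fibres provided by \cite{BDZ1}. Our construction is independent of it and is not local. To our knowledge, no earlier bijection for general $\mu$ accounts for $\rho_2$ or for the reflection. The corresponding equalities of numbers are due to Behrend, Di Francesco and Zinn-Justin \cite{BDZ1,BDZ2} and, for the fixed points of the involutions, to de Gier, Pyatov and Zinn-Justin \cite{GPZ}. None of them is assumed here.

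\subsection*{Spectral parameters}
Our second main result is, to our knowledge, new even as an identity of polynomials. Put
$$a(s,t)=1+ws+ust,\qquad b(s,t)=t-s.$$
Give the entry $A_{ij}$ of an ASM the weight
\begin{equation}\label{wA}
\begin{array}{c|c|c|c|c}
1&-1&0,\ L_{ij}\ne U_{ij}&0,\ L_{ij}=U_{ij}=0&0,\ L_{ij}=U_{ij}=1\\ \hline
a(x_j,x_j)&a(y_i,y_i)&a(x_j,y_i)&b(x_j,y_i)&u\,b(x_j,y_i)
\end{array}
\end{equation}
and let $Z_n$ be the sum, over $\ASM_n$, of the product of these weights. This is the domain wall partition function of Korepin and Izergin \cite{Kor,Ize} in a rational parametrization. The spectral parameters are $x_1,\dots,x_n,y_1,\dots,y_n$, and the anisotropy is $-w/(2\sqrt u)$.

We encode $D\in\DPP_n$ by lattice paths as in \cite{BDZ1}. Let $\lambda_1>\dots>\lambda_l$ be its row lengths, and put $\lambda_0=n$, $\lambda_{l+1}=0$. For $1\le k\le l+1$, the $k$-th path goes from $(1,\lambda_{k-1})$ to $(\lambda_k+1,0)$ by unit steps right and down. It steps right from $(p,d)$ exactly when the $p$-th part of row $k$ is $d$. Give each point $(p,d)\in[n]^2$, where $[n]=\{1,\dots,n\}$, the weight
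\begin{equation}\label{wD}
\begin{array}{c|c|c|c}
&\text{on no path}&\text{left by a down step}&\text{left by a right step}\\ \hline
p\le d&a(x_p,y_d)&a(x_p,x_{d-p+1})&u\,b(x_{d-p+1},y_d)\\
p>d&a(x_p,y_d)&b(x_p,y_{p-d})&a(y_{p-d},y_d)
\end{array}
\end{equation}
and let $W_n$ be the sum, over $\DPP_n$, of the product of these weights. If we multiply out without collecting terms, $Z_n$ and $W_n$ become sets with signs and monomial weights. The analogue of a bijection for such sets is called a \emph{sijection}.

\begin{problem}\label{spectral}
Given $n\ge0$, construct a weight-preserving sijection $Z_n\Longrightarrow W_n$.
\end{problem}

All signs disappear for $x_1=\dots=x_n=0$. We then obtain an ordinary bijection from ASMs whose $-1$'s are coloured with three colours to DPPs whose special parts are coloured with three colours. It preserves the exponents of $u,w,y_1,\dots,y_n$. For $n=3$ the weights are as follows, with permutation matrices in one-line notation.
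$$
\begin{array}{c|l||c|l}
123&1&\emptyset&1\\
213&uy_1y_2&2&uy_1y_2\\
132&uy_2y_3&3&uy_1y_3\\
\left(\begin{smallmatrix}0&1&0\\1&-1&1\\0&1&0\end{smallmatrix}\right)&uy_1y_3(1+wy_2+uy_2^2)&3\ 1&uy_2y_3(1+wy_1+uy_1^2)\\
312&u^2y_1^2y_2y_3&3\ 2&u^2y_1y_2^2y_3\\
231&u^2y_1y_2y_3^2&3\ 3&u^2y_1y_2y_3^2\\
321&u^3y_1^2y_2^2y_3^2&\begin{smallmatrix}3&3\\&2\end{smallmatrix}&u^3y_1^2y_2^2y_3^2
\end{array}
$$

The closest earlier result is the non-bijective theorem of Fischer and Schreier-Aigner \cite{FS} on $n+3$ pairs of statistics. Up to an explicit factor and a homogenizing variable, its ASM side is $Z_n$ at $x_1=\dots=x_n=0$. Its other side consists of set-valued plane partitions, which reduce to DPPs after cancellation. Problem~\ref{spectral} adds the second family of $n$ parameters, works with DPPs themselves, and has a bijective solution.

The plan of the proof is Korepin's \cite{Kor}: both sides are symmetric in the $x_j$, have small degree in $y_n$, and satisfy the same recursion at $y_n=x_n$. Rhombus tilings of other regions were equipped with spectral parameters and treated in this way by Zinn-Justin \cite{ZJ}.

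\subsection*{Structure of the paper}
Section~\ref{sec:signed} adds division and interpolation to the calculus of sijections. Sections~\ref{sec:asm} and~\ref{sec:dpp} establish symmetry and the recursion for ASMs and for DPPs. In Section~\ref{sec:four} we solve Problem~\ref{spectral} and extract the four statistics. Section~\ref{sec:refl} treats the reflection and completes the solution of Problem~\ref{main}.

\section{Weighted signed sets and division}\label{sec:signed}

In this paper a \emph{signed set} is a pair $S=(S^+,S^-)$ of disjoint finite sets in which every element carries a Laurent monomial as its weight. A \emph{sijection} $S\Rightarrow T$ is a weight-preserving involution on $S\sqcup T$ that maps $S^+\sqcup T^-$ onto $S^-\sqcup T^+$. If $S$ and $T$ have no negative elements, it is a weight-preserving bijection. We write $S\approx T$ to say that a sijection has been specified.

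We write $S+T$ for the disjoint union, $ST$ for the Cartesian product (signs and weights multiply), $-S$ for $(S^-,S^+)$, and $0$ for the empty set. A monomial stands for a single positive element. Thus every polynomial expression denotes a signed set. For example, $b(s,s)$ has two elements, and $b(s,s)\approx0$.

Sijections can be added, multiplied and composed \cite[Proposition 2]{FK1}. Composition applies the two involutions alternately, as in the involution principle \cite{GM}, so it preserves weights. We use the following moves; see \cite{LM,Doy} for related calculi.

\begin{itemize}
\item \emph{Ring axioms.} These are realized by reordering and rebracketing tuples, and by the obvious sijection $S-S\approx0$.
\item \emph{Determinants.} For a matrix $P$ of signed sets, $\det P=\sum_\pi\sgn(\pi)\prod_iP_{i,\pi(i)}$. Multilinearity and Laplace expansion are regroupings. If two columns are equal, composing $\pi$ with their transposition gives $\det P\approx0$. A sijection $\det(PQ)\approx\det P\det Q$ is constructed in \cite[\S4]{FK2}. The Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV} is realized by its usual involution, which switches the tails of two paths.
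\item \emph{Substitution.} Suppose that a variable $y$ has only non-negative exponents in $S$ and $T$. To substitute a signed set $Y$ for $y$, replace each element $e$ in which $y$ has exponent $k$ by $\{e\}\times Y^k$, and remove $y^k$ from the weight of $e$. A sijection $S\Rightarrow T$ induces one after the substitution, by acting on $e$. Renaming variables, or setting them to $1$, is always allowed.
\item \emph{Identities of fixed size.} For a polynomial identity with a fixed number of terms, we match the terms once and for all, and obtain its instances by substitution.
\end{itemize}
The two main identities of fixed size are
\begin{align}
b(q,s)\,\ell(r)&\approx b(r,s)\,\ell(q)+b(q,r)\,\ell(s),\qquad\text{where }\ell(t)=\ell_0+\ell_1t,\label{three}\\
a(q,r)\,a(s,t)&\approx a(q,t)\,a(s,r)+u\,b(q,s)\,b(r,t).\label{four}
\end{align}
Note that \eqref{three} applies to $a$ and $b$ as functions of either argument.

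Order the monomials lexicographically. Call a signed set \emph{monic} if it has exactly one element of largest weight. Products of monic sets are monic. So are $a(s,t)$ for any variables $s,t$, and $b(s,t)$ for distinct variables $s,t$.

\begin{problem}\label{cancel}
Given a monic $C$ and a sijection $CS\Rightarrow CT$, construct a sijection $S\Rightarrow T$.
\end{problem}

\begin{proof}[Construction]
Put $F=S-T$, so that $CF\approx0$. Let $F_\omega$ be the part of $F$ of weight $\omega$. We construct sijections $F_\omega\approx0$ for the finitely many weights that occur in $F$, in decreasing order. Let $c_0$ be the element of $C$ of largest weight $\gamma$. Restricting $CF\approx0$ to the weight $\gamma\omega$ gives
$$\{c_0\}F_\omega+\sum_{c\ne c_0}\{c\}F_{\omega\gamma/\mathrm{wt}(c)}\approx0.$$
Each weight $\omega\gamma/\mathrm{wt}(c)$ is larger than $\omega$, so each term of the sum already has a sijection to $0$. Composing gives $F_\omega\approx0$.
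\end{proof}

This lets us work with \emph{quotients} $S/C$, where $C$ is monic. They are added and multiplied by the usual formulas, and a sijection $S/C\Rightarrow T/C'$ is by definition a sijection $SC'\Rightarrow TC$. To compose it with $T/C'\Rightarrow T'/C''$, form $SC'C''\approx TCC''\approx T'CC'$ and cancel $C'$. The ring axioms and the rules for determinants carry over to quotients, and a factor with monic numerator can be cancelled.

Let $\sigma_i$ be the operation that exchanges the variables $x_i$ and $x_{i+1}$.

\begin{problem}\label{interp}
Let $m\ge1$ and $\epsilon=\pm1$, and let $F$ be a signed set in which the variable $y$ has exponents in $\{0,\dots,m-1\}$. Given sijections $\sigma_iF\Rightarrow\epsilon F$ for $1\le i<m$ and $F|_{y=x_m}\Rightarrow0$, construct a sijection $F\Rightarrow0$.
\end{problem}

\begin{proof}[Construction]
The permutation $\tau=\sigma_r\cdots\sigma_{m-1}$ takes $x_m$ to $x_r$. Hence
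$$F|_{y=x_r}\approx\pm(\tau F)|_{y=x_r}=\pm\tau(F|_{y=x_m})\approx0\qquad(1\le r\le m).$$
Using only these $m$ sijections and the bound on the exponents, we proceed by induction on $m$. For $m=0$ the set $F$ is empty. For $m\ge1$, apply the telescoping sijection
\begin{equation}\label{tele}
y^k\approx x_m^k+(y-x_m)\sum_{i+j=k-1}y^ix_m^j
\end{equation}
to every element. This gives $F\approx F|_{y=x_m}+(y-x_m)F'\approx(y-x_m)F'$, where $y$ has exponents less than $m-1$ in $F'$. For $r<m$, substitute $y=x_r$ and cancel $x_r-x_m$ to get $F'|_{y=x_r}\approx0$. By induction $F'\approx0$, and so $F\approx0$.
\end{proof}

\section{Sijections on alternating sign matrices}\label{sec:asm}

We work with rectangular matrices, which are needed in Section~\ref{sec:refl}. Let $K\subseteq[N]$ and $m=|K|$. For an $N\times m$ integer matrix $A$, put $U_{1j}=0$, put $L_{i1}=0$ if $i\in K$ and $L_{i1}=1$ otherwise, and let
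$$L_{i,j+1}=L_{ij}+A_{ij},\qquad U_{i+1,j}=U_{ij}+A_{ij}.$$
We call $A$ a \emph{$K$-matrix} if all these numbers are $0$ or $1$, and $L_{i,m+1}=U_{N+1,j}=1$ for all $i,j$. Let $Z_{N,K}$ be the sum over all $K$-matrices of the product of the weights \eqref{wA}. Then $Z_n=Z_{n,[n]}$.

\begin{problem}\label{symZ}
Given $1\le j<m$, construct a sijection $\sigma_jZ_{N,K}\Rightarrow Z_{N,K}$.
\end{problem}

\begin{proof}[Construction]
We use the Yang--Baxter argument. Fix all entries outside columns $j$ and $j+1$. This fixes $L_{ij}$ and $L_{i,j+2}$ for every $i$. For a row $i$, write $x=x_j$, $x'=x_{j+1}$, $y=y_i$ and
\begin{gather*}
\alpha=a(x,y),\quad\alpha'=a(x',y),\quad\beta=b(x,y),\quad\beta'=b(x',y),\\
c=a(x,x),\quad c'=a(x',x'),\quad e=a(y,y),\quad\gamma=a(x',x),\quad\eta=b(x',x).
\end{gather*}
We record the weight of the two entries of row $i$ in a matrix $T_i$. Its rows and columns are indexed by the values $00,01,10,11$ of $(U_{ij},U_{i,j+1})$ and of $(U_{i+1,j},U_{i+1,j+1})$, respectively. For $(L_{ij},L_{i,j+2})=(0,0),(1,1),(0,1),(1,0)$, in this order, $T_i$ is
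$$
\begin{pmatrix}\beta\beta'&0&0&0\\0&\beta\alpha'&ce&0\\0&0&\alpha\beta'&0\\0&0&0&\alpha\alpha'\end{pmatrix},\quad
\begin{pmatrix}\alpha\alpha'&0&0&0\\0&u\alpha\beta'&0&0\\0&ec'&u\beta\alpha'&0\\0&0&0&u^2\beta\beta'\end{pmatrix},
$$
$$
\begin{pmatrix}0&\beta c'&c\alpha'&0\\0&0&0&uc\beta'\\0&0&0&\alpha c'\\0&0&0&0\end{pmatrix},\quad
\begin{pmatrix}0&0&0&0\\\alpha e&0&0&0\\e\beta'&0&0&0\\0&e\alpha'&u\beta e&0\end{pmatrix}.
$$
Put
$$R=\begin{pmatrix}\gamma&0&0&0\\0&c&u\eta&0\\0&\eta&c'&0\\0&0&0&\gamma\end{pmatrix}.$$
From \eqref{three} and \eqref{four} we have
$$\alpha\beta'\approx\alpha'\beta+\eta e,\qquad\gamma\beta'\approx c'\beta+\eta\alpha',\qquad\gamma\alpha\approx c\alpha'+u\eta\beta.$$
These give $T_iR\approx R\,(\sigma_jT_i)$ entry by entry. For the first two matrices each entry is either trivial or a multiple of the first relation. For the last two, each non-zero entry is a multiple of the second or the third relation.

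Since $R$ does not depend on $i$, we obtain $T_1\cdots T_NR\approx R\,\sigma_j(T_1\cdots T_N)$. The entry $(00,11)$ reads $X\gamma\approx\gamma\,\sigma_jX$, where $X$ is the signed set of all fillings of the two columns. Cancel $\gamma$, and take the union over the fixed entries.
\end{proof}

Define
$$\kappa_{N,m}=\prod_{j=1}^ma(x_j,x_m)\prod_{i=1}^{N-1}a(x_m,y_i).$$
A $K$-matrix has no $-1$ in its last row or last column. If $N\in K$, the last row consists of one $1$ and $m-1$ zeros, so $y_N$ has exponent at most $m-1$ in $Z_{N,K}$.

\begin{problem}\label{freezeZ}
Given $N\in K$, construct a sijection
$$Z_{N,K}|_{y_N=x_m}\Longrightarrow\kappa_{N,m}\,Z_{N-1,K\setminus\{N\}}.$$
\end{problem}

\begin{proof}[Construction]
If $A_{Nm}=0$, then this entry has weight $u\,b(x_m,x_m)\approx0$. If $A_{Nm}=1$, then all other entries of the last row and column are zeros with $L\ne U$. This row and column together have weight $\kappa_{N,m}$, and deleting them leaves an arbitrary $(K\setminus\{N\})$-matrix.
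\end{proof}

\section{Sijections on descending plane partitions}\label{sec:dpp}

All paths in this section end as soon as they reach height $0$. Suppose that the $k$-th path of the introduction lies above the $(k+1)$-st without touching it. In the first column, this says that the first part of row $k$ exceeds $\lambda_k$. In the other columns, it says that the columns of the shifted array decrease strictly. The starting point of the $(k+1)$-st path bounds the first part of row $k+1$ by $\lambda_k$. Hence $\DPP_n$ is in bijection with the families of vertex-disjoint paths
\begin{equation}\label{families}
\text{from }\{(1,j):j\in\Lambda\cup\{n\}\}\text{ to }\{(i+1,0):i\in\Lambda\cup\{0\}\},\qquad\Lambda\subseteq[n-1].
\end{equation}
Here $\Lambda$ is the set of row lengths. Special parts correspond to right steps from points with $p>d$.

Define the quotients
$$f_j(t)=\prod_{k=1}^j\frac{b(t,x_k)}{b(t,y_k)},\qquad g_j(t)=\prod_{k=1}^j\frac{a(t,x_k)}{a(t,y_k)},$$
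and
$$E=\det_{1\le r,j\le n}\bigl(g_j(x_r)-f_j(x_r)\bigr),\qquad
\Pi=\prod_{1\le k<r\le n}\frac{b(x_r,x_k)}{b(x_r,y_k)}\prod_{p,d=1}^n\frac1{a(x_p,y_d)}.$$

\begin{problem}\label{detW}
Construct a sijection $E\Rightarrow\Pi\,W_n$.
\end{problem}

\begin{proof}[Construction]
For $1\le p\le n+1$ and $0\le d\le n$, let
$$G_{p,d}(t)=\frac{\prod_{k=1}^{p-1}b(t,x_k)\,\prod_{k=1}^{d-p+1}a(t,x_k)}{\prod_{k=1}^{d}a(t,y_k)\,\prod_{k=1}^{p-d-1}b(t,y_k)},$$
where a product with non-positive upper limit is $1$. Then $G_{1,j}=g_j$ and $G_{i+1,0}=f_i$. Let $\omega^{\downarrow}_{p,d}$ and $\omega^{\to}_{p,d}$ be the weights of the down step and the right step in \eqref{wD}. For $(p,d)\in[n]^2$ we claim
\begin{equation}\label{rec}
a(x_p,y_d)\,G_{p,d}\approx\omega^{\downarrow}_{p,d}\,G_{p,d-1}+\omega^{\to}_{p,d}\,G_{p+1,d}.
\end{equation}
If $p\le d$, put $q=d-p+1$. After a common factor is taken out, \eqref{rec} becomes
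$$a(x_p,y_d)\,a(t,x_q)\approx a(x_p,x_q)\,a(t,y_d)+u\,b(x_q,y_d)\,b(t,x_p),$$
which is \eqref{four}. If $p>d$, put $q=p-d$. Then it becomes
$$a(x_p,y_d)\,b(t,y_q)\approx b(x_p,y_q)\,a(t,y_d)+a(y_q,y_d)\,b(t,x_p),$$
which is \eqref{three} for $\ell=a(\cdot,y_d)$.

Let $P_{ij}$ be the sum over all paths from $(1,j)$ to $(i+1,0)$, where a step from $(p,d)$ has its weight \eqref{wD} divided by $a(x_p,y_d)$. Take $t=x_r$ and iterate \eqref{rec}, starting from $G_{1,j}$. Both $G_{n+1,d}(x_r)$ and $f_n(x_r)$ contain the factor $b(x_r,x_r)\approx0$. Therefore
$$g_j(x_r)-f_j(x_r)\approx\sum_{i=0}^{n-1}f_i(x_r)\,(P_{ij}-\delta_{ij})\qquad(1\le r,j\le n).$$
For the same reason $f_i(x_r)\approx0$ if $i\ge r$, so the matrix $(f_i(x_r))$ is triangular. Multiplicativity gives
$$E\approx\prod_{k<r}\frac{b(x_r,x_k)}{b(x_r,y_k)}\cdot\det_{0\le i<n,\ 1\le j\le n}(P_{ij}-\delta_{ij}).$$

Expand the last determinant according to the set $[n-1]\setminus\Lambda$ of indices at which $-\delta_{ii}$ is chosen. These entries lie just below the main diagonal, so the sign in the Laplace expansion cancels their own signs. We obtain the sum over $\Lambda$ of the minors of $P$ with rows $\Lambda\cup\{0\}$ and columns $\Lambda\cup\{n\}$. The Lindstr\"om--Gessel--Viennot involution leaves exactly the families \eqref{families}, all with positive sign. Their total weight is $W_n/\prod_{p,d}a(x_p,y_d)$.
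\end{proof}

\begin{problem}\label{symW}
Given $1\le i<n$, construct a sijection $\sigma_iW_n\Rightarrow W_n$.
\end{problem}

\begin{proof}[Construction]
For $j\ne i$, the operation $\sigma_i$ at most reorders the factors of $f_j(t)$ and $g_j(t)$. For $j=i$, identity \eqref{three} with $\ell=b(t,\cdot)$ and with $\ell=a(t,\cdot)$ gives
\begin{align*}
b(x_i,y_i)\,\sigma_if_i(t)&\approx b(x_{i+1},y_i)\,f_i(t)+b(x_i,x_{i+1})\,f_{i-1}(t),\\
b(x_i,y_i)\,\sigma_ig_i(t)&\approx b(x_{i+1},y_i)\,g_i(t)+b(x_i,x_{i+1})\,g_{i-1}(t).
\end{align*}
Put $\chi=b(x_{i+1},y_i)/b(x_i,y_i)$. In the matrix defining $E$, the operation $\sigma_i$ therefore exchanges two rows, multiplies column $i$ by $\chi$, and adds to it a multiple of column $i-1$. For $i=1$ nothing is added, since $g_0-f_0\approx0$. Hence $\sigma_iE\approx-\chi E$. Directly from the definition, $\sigma_i\Pi\approx-\chi\Pi$. By Problem~\ref{detW},
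$$-\chi\Pi\;\sigma_iW_n\approx\sigma_i(\Pi W_n)\approx\sigma_iE\approx-\chi\Pi\,W_n,$$
and we cancel $-\chi\Pi$.
\end{proof}

The variable $y_n$ occurs only in the weights of the points $(p,n)$, and at most linearly in each. It does not occur at the point where the first path steps down from height $n$. So its exponent in $W_n$ is at most $n-1$.

\begin{problem}\label{freezeW}
Given $n\ge1$, construct a sijection $W_n|_{y_n=x_n}\Rightarrow\kappa_{n,n}\,W_{n-1}$.
\end{problem}

\begin{proof}[Construction]
If $D$ has a part $n$, then the first path starts with a right step, of weight $u\,b(x_n,x_n)\approx0$. Otherwise $D\in\DPP_{n-1}$. Its paths of order $n$ are then its paths of order $n-1$, preceded by the down step from $(1,n)$, which has weight $a(x_1,x_n)$. The points $(p,n)$ with $p>1$ and $(n,d)$ with $d<n$ are on no path. They have weights $a(x_p,x_n)$ and $a(x_n,y_d)$. The product of all these weights is $\kappa_{n,n}$.
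\end{proof}

\section{The sijection and the four statistics}\label{sec:four}

\begin{proof}[Construction for Problem~\ref{spectral}]
We have $Z_0=W_0=1$. For $n\ge1$, put $F=Z_n-W_n$. The exponent of $y_n$ in $F$ is at most $n-1$. Problems~\ref{symZ} and~\ref{symW} give $\sigma_iF\approx F$ for all $i$. Problems~\ref{freezeZ} and~\ref{freezeW} and the sijection for $n-1$ give
$$F|_{y_n=x_n}\approx\kappa_{n,n}(Z_{n-1}-W_{n-1})\approx0.$$
Problem~\ref{interp} now gives $F\approx0$, which is a sijection $Z_n\Rightarrow W_n$.
\end{proof}

\begin{problem}\label{stats}
Given $n\ge2$, construct a bijection $\Phi_0\colon\ASM_n\to\DPP_n$ that preserves $\nu,\mu,\rho_1,\rho_2$.
\end{problem}

\begin{proof}[Construction]
Let $Z_n'$ be defined like $Z_n$, but with the variables $y_n,y_1,\dots,y_{n-1}$ attached to the rows from top to bottom. It is symmetric in the $x_j$ by Problem~\ref{symZ}, and $y_n$ has exponent at most $n-1$ in it. The upper left entry of an ASM is either $1$ or a zero with $L=U=0$. So the argument of Problem~\ref{freezeZ}, applied at this corner, gives
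$$Z_n'|_{y_n=x_1}\approx\prod_{j=1}^na(x_j,x_1)\prod_{i=1}^{n-1}a(x_1,y_i)\cdot Z_{n-1}(x_2,\dots,x_n).$$
Rename $(x_1,\dots,x_n)$ as $(x_n,x_1,\dots,x_{n-1})$ and use the symmetry. We get $Z_n'|_{y_n=x_n}\approx\kappa_{n,n}Z_{n-1}$. As above, it follows that $Z_n'\approx W_n$.

In this sijection, substitute
$$x_1=\dots=x_n=0,\qquad y_1=\dots=y_{n-2}=1,\qquad w=z-1-u.$$
Then $a(x_j,\cdot)$ becomes $1$ and $b(x_j,y_i)$ becomes $y_i$. Moreover $a(y_i,y_k)\approx z$ for $i,k\le n-2$.

An ASM has no $-1$ in its first or last row. In these rows, the zeros with $L=U$ are those counted by $\rho_1$ and $\rho_2$. So an ASM contributes the single monomial $u^\nu z^\mu y_n^{\rho_1}y_{n-1}^{\rho_2}$.

In a DPP, a non-special part $d$ contributes $uy_d$. A special part has $d<p\le n-1$, so it contributes $z$. Parts equal to $n$ or $n-1$ are never special. The only other weight that is not $1$ belongs to the down step from $(n,1)$. This step contributes $y_{n-1}$, and it occurs exactly when there is a row of length $n-1$. So a DPP also contributes $u^\nu z^\mu y_n^{\rho_1}y_{n-1}^{\rho_2}$.

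We have obtained a sijection between the ordinary sets $\ASM_n$ and $\DPP_n$ with these weights. This is the required bijection.
\end{proof}

\section{Reflection}\label{sec:refl}

Throughout this section $n\ge2$. Reflecting an ASM replaces $L$ by $1-L$ at every zero. The $\binom n2$ entries with $U=1$ are the $-1$'s, the zeros with $L=1$ and the zeros with $L=0$. Hence reflection acts on the statistics by
\begin{equation}\label{dual}
(\nu,\mu,\rho_1,\rho_2)\longmapsto\Bigl(\tbinom n2-\nu-\mu,\ \mu,\ n-1-\rho_1,\ n-1-\rho_2\Bigr).
\end{equation}

To describe $D^*$, we use a bipartite graph. Its black vertices are the symbols $[p,d]$ with $p,d\in[n]$. Its white vertices are the points $(p,d)$ with $1\le p\le n$ and $0\le d\le n$, except that $(1,n)$ is deleted and $(1,j)$ is identified with $(j+1,0)$ for $1\le j<n$. The vertex $[p,d]$ is joined to $(p,d)$, $(p,d-1)$ and $(p+1,d)$, as far as these exist. We call these its \emph{idle}, \emph{down} and \emph{right} edges.

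Given a family \eqref{families}, choose at $[p,d]$ the edge of the step that leaves $(p,d)$, or the idle edge if there is no such step. For any choice of one edge at each black vertex, a white vertex other than $(1,0)$ is covered exactly once if and only if it is entered as often as it is left. So we have a bijection between $\DPP_n$ and the perfect matchings of the graph.

The graph has the involutive automorphism
$$
[p,d]\mapsto\begin{cases}[d+1-p,d]&p\le d,\\ [p,p-d]&p>d,\end{cases}\qquad
(p,d)\mapsto\begin{cases}(d+2-p,d)&p\le d+1,\\ (p,p-1-d)&p\ge d+1.\end{cases}
$$
At black vertices with $p\le d$ it exchanges idle and right edges, and at those with $p>d$ it exchanges idle and down edges. The induced map on $\DPP_n$ is $D\mapsto D^*$. In terms of the cyclically symmetric rhombus tilings of Krattenthaler \cite{Kra}, it is the reflection that realizes the involution of \cite{MRR}. We use only the description just given.

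This map also acts on the statistics by \eqref{dual}.
\begin{itemize}
\item Right edges with $p>d$ are sent to right edges with $p>d$, so $\mu$ is preserved.
\item A path starting at height $j$ takes $j$ steps from points with $p\le d$. The starting heights add up to $n+\nu+\mu$. So $\binom n2-\nu-\mu$ of the vertices with $p\le d$ are idle, and this is $\nu(D^*)$.
\item There is one down edge at height $n$, so $\rho_1(D)+\rho_1(D^*)=n-1$.
\item Let $\varepsilon\in\{0,1\}$ be the number of rows of length $n-1$. There are $1+\varepsilon$ down edges at height $n-1$. Now $\rho_2(D)$ is $\varepsilon$ plus the number of right edges at that height, and $\rho_2(D^*)$ is the number of idle edges at that height. So $\rho_2(D)+\rho_2(D^*)=n-1$.
\end{itemize}

We next match the fixed points of the two involutions. The computation that we turn into a sijection follows ideas of \cite{FS} and of Fischer and H\"ongesberg \cite{FH}. From now on $u=1$ and $w=z-2$. Write $\Delta_m=\prod_{1\le i<j\le m}(x_j-x_i)$, and let $\ASym$ denote the signed sum over all permutations of $x_1,\dots,x_m$. The first step is the familiar Bethe ansatz formula.

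\begin{problem}\label{bethe}
Given $K=\{k_1<\dots<k_m\}\subseteq[N]$, construct a sijection
$$\Delta_mZ_{N,K}\Longrightarrow\ASym\Bigl[\prod_{1\le i\le j\le m}a(x_i,x_j)\prod_{j=1}^m\Bigl(\prod_{i<k_j}a(x_j,y_i)\prod_{k_j<i\le N}b(x_j,y_i)\Bigr)\Bigr].$$
\end{problem}

\begin{proof}[Construction]
We use induction on $N$; for $N=0$ both sides are $1$. If $N\notin K$, the last row of a $K$-matrix consists of zeros with $L=U=1$. Both sides are then $\prod_jb(x_j,y_N)$ times the corresponding sides for $N-1$.

If $N\in K$, both sides are antisymmetric in the $x_j$, and $y_N$ has exponent at most $m-1$. Substitute $y_N=x_m$. On the right, the terms of the permutations that move $x_m$ contain $b(x_m,x_m)\approx0$. Using Problem~\ref{freezeZ} on the left, both sides become $\kappa_{N,m}\prod_{j<m}b(x_j,x_m)$ times the corresponding sides for $N-1$ and $K\setminus\{N\}$. Now apply Problem~\ref{interp} to the difference, with $\epsilon=-1$.
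\end{proof}

The next identity is a lemma of \cite{FS}.

\begin{problem}\label{asym}
Given signed sets $Y_i,Y_i'$ for $i\in[m]$, construct a sijection
$$\det_{1\le i,j\le m}\bigl(Y_i^j-(Y_i')^j\bigr)\Longrightarrow\sum_{\pi}\sgn(\pi)\prod_{1\le i\le j\le m}\bigl(Y_{\pi(j)}-Y'_{\pi(i)}\bigr).$$
\end{problem}

\begin{proof}[Construction]
Add multiples of the other columns to the last one, using the coefficients of $\prod_k(t-Y_k')$ as multipliers. Its $i$-th entry becomes $\prod_k(Y_i-Y_k')-\prod_k(Y_i'-Y_k')\approx\prod_k(Y_i-Y_k')$. Expand along this column and use induction on $m$. The $i$-th term gives the permutations with $\pi(m)=i$.
\end{proof}

\begin{problem}\label{fixed}
Construct a bijection
$$\Psi\colon\{A\in\ASM_n:A^*=A\}\longrightarrow\{D\in\DPP_n:D^*=D\}$$
that preserves $\nu,\mu,\rho_1,\rho_2$.
\end{problem}

\begin{proof}[Construction]
By \eqref{dual}, it is enough to preserve $\mu$. A symmetric matching pairs fixed vertices with fixed vertices. So it contains the down edge at every $[j,2j-1]$ and the right edge at every $[2j,j]$. For even $n$, the vertex $[n,n/2]$ has no right edge, and there are no symmetric ASMs either. So let $n=2m+1$. We connect both sets to the determinant of the $m\times m$ matrix with entries
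$$H_{ij}=\sum_l\binom{i-1}{l-i}\binom{j}{l-j}z^{2j-l}.$$

\emph{The DPP side.} The forced edges cover all fixed vertices. The remaining vertices form two mirror-image halves with no edges between them. One half consists of the black vertices with $d+2\le2p$, $p<2d$ and the white vertices with $d+2<2p$, $p\le2d$. So symmetric DPPs correspond to the perfect matchings of this half. These are the families of disjoint paths from $(j+1,2j)$ to $(2j,j)$, for $j\in[m]$.

Every step increases $2p-d$ and decreases $2d-p$. Hence any path from $(j+1,2j)$ to $(2i,i)$ stays in the wedge $d+2\le2p$, $p\le2d$. The starting points and end points lie in the same order on its two sides.

Such a path reaches a point $(l+1,l)$ after $j$ steps, of which $2j-l$ go down. It then takes $i-1$ further steps, of which $l-i$ go down and $2i-1-l$ go right. If down steps from points with $p\le d$ have weight $z$, these paths are therefore enumerated by $H_{ij}$. For $i=j$, the exponent of $z$ is one more than the number of special parts on the path. The forced edges account for $m$ further special parts. The Lindstr\"om--Gessel--Viennot involution thus gives
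\begin{equation}\label{Dside}
\det H\approx\sum_{D^*=D}z^{m+(\mu(D)-m)/2}.
\end{equation}

\emph{The ASM side.} The middle column of a symmetric ASM is $1,-1,\dots,-1,1$. Its last $m$ columns form an arbitrary $K$-matrix for $N=n$ and $K=\{2,4,\dots,2m\}$, and this matrix has $m+(\mu-m)/2$ entries equal to $1$.

In Problem~\ref{bethe}, keep only the elements of the largest possible total degree $m(N-1)$ in the $y_i$, and then set all $y_i=1$. We obtain
$$\Delta_mV\approx\ASym\Bigl[\prod_{i\le j}a(x_i,x_j)\prod_jx_j^{2j-1}\Bigr].$$
Here $V$ is the sum over $K$-matrices in which a $1$ in column $j$ has weight $a(x_j,x_j)$, a zero with $L\ne U$ in column $j$ has weight $x_j$, and all other entries have weight $1$. Since $a(1,1)\approx z$, we have
\begin{equation}\label{Aside}
V|_{x_1=\dots=x_m=1}\approx\sum_{A^*=A}z^{m+(\mu(A)-m)/2}.
\end{equation}

Put $Q(t)=(t-1)(t-1+z)$ and $\Theta=\prod_{i\le j}(x_ix_j-1)$. We have the identity of fixed size
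$$a(x_i,x_j)(x_ix_j-1)\approx x_i^2\bigl(Q(x_j)-Q(x_i^{-1})\bigr).$$
As $\Theta$ is symmetric, Problem~\ref{asym} gives
\begin{equation}\label{VQ}
\Theta\Delta_mV\approx\prod_{r=1}^mx_r^{2m+1}\cdot\det_{1\le r,j\le m}\bigl(Q(x_r)^j-Q(x_r^{-1})^j\bigr).
\end{equation}
Let $\xi=x-2+x^{-1}$. Both $s=x-1$ and $s=x^{-1}-1$ satisfy $s^2\approx\xi(s+1)$. Induction on $l$ and Pascal's rule then give
$$(x-1)^l-(x^{-1}-1)^l\approx(x-x^{-1})\sum_{i\ge1}\binom{i-1}{l-i}\xi^{i-1}.$$
Combine this with the binomial expansion $Q(t)^j\approx\sum_l\binom j{l-j}z^{2j-l}(t-1)^l$. The entry $(r,j)$ in \eqref{VQ} becomes $(x_r-x_r^{-1})\sum_{i\ge1}H_{ij}\xi_r^{i-1}$, where $\xi_r=x_r-2+x_r^{-1}$, and the formula for $H_{ij}$ is used for all $i\ge1$.

Iterating \eqref{tele} gives Newton's expansion
$$\xi_r^{i-1}\approx\sum_{q=1}^r\ \prod_{k<q}(\xi_r-\xi_k)\cdot h_{i-q}(\xi_1,\dots,\xi_q),$$
where $h_k$ is the complete homogeneous symmetric polynomial, and $h_k=0$ for $k<0$. This factors our matrix into a triangular matrix and the matrix
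$$\widetilde H=\Bigl(\sum_{i\ge1}H_{ij}\,h_{i-q}(\xi_1,\dots,\xi_q)\Bigr)_{q,j=1}^m.$$
The determinant of the triangular matrix is
$$\prod_r(x_r-x_r^{-1})\prod_{k<r}(\xi_r-\xi_k)\approx\Theta\Delta_m\prod_rx_r^{-m}.$$
Cancelling the monic set $\Theta\Delta_m$ in \eqref{VQ}, we get $V\approx\prod_rx_r^{m+1}\det\widetilde H$. At $x_1=\dots=x_m=1$ we have $\xi_r\approx0$, so $\widetilde H\approx H$. Composing with \eqref{Dside} and \eqref{Aside} gives a sijection between two ordinary sets, and this is $\Psi$.
\end{proof}

It remains to combine $\Phi_0$ and $\Psi$.

\begin{proof}[Construction for Problem~\ref{main}]
We define $\Phi$ separately on the fibres of $(\nu,\mu,\rho_1,\rho_2)$. If \eqref{dual} exchanges two different values, let $\Phi=\Phi_0$ on the fibre of the lexicographically smaller value, and let $\Phi(A)=\Phi_0(A^*)^*$ on the other fibre.

Now consider a value that is fixed by \eqref{dual}. On the symmetric matrices in its fibre, let $\Phi=\Psi$. To a non-symmetric matrix, apply $\Phi_0$, and then apply $\Phi_0\Psi^{-1}$ as long as the result is symmetric. By the involution principle, this is a bijection $\Phi_1$ between the non-symmetric elements of the two fibres.

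The non-symmetric matrices of the fibre carry two involutions without fixed points, $\iota(A)=A^*$ and $\iota'(A)=\Phi_1^{-1}(\Phi_1(A)^*)$. Each orbit of the group they generate is a cycle
$$A_0,\quad A_1=\iota(A_0),\quad A_2=\iota'(A_1),\quad\dots,\quad A_{2k}=A_0,$$
which we start at its lexicographically least matrix. Put $\Phi(A_i)=\Phi_1(A_{i+1})$ for $0\le i<2k$. This is a bijection. It sends the mirror images $A_{2i},A_{2i+1}$ to $\Phi_1(A_{2i+1}),\Phi_1(A_{2i+2})$, and these are exchanged by $*$ because $A_{2i+2}=\iota'(A_{2i+1})$.
\end{proof}

\section{Concluding remarks}

The bijection $\Phi$ has the properties predicted in \cite{MRR} and also preserves the fourth statistic of \cite{BDZ2}. Its construction uses neither the operator formula nor any enumeration of ASMs or DPPs. The absence of auxiliary factors is the lesser part of the gain. Feldman and Propp \cite{FP} showed how to cancel a common factor with a distinguished element from a bijection, and their method removes $\DPP_{n-1}$ from the bijections of \cite{FK2} as well. It cannot supply the additional statistics.

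Fischer and Konvalinka ask which computational proofs can be made bijective. Problems~\ref{cancel} and~\ref{interp} give a partial answer: one may divide by monic polynomials and argue by interpolation.

We have not obtained a bijection that avoids signs or that is known to run in polynomial time. Our construction uses the involution principle at every level, and compatibility with reflection is arranged only in the last step. The weights \eqref{wA} and \eqref{wD} are local, live on the same $n\times n$ grid, and are built from the same two functions. Is there a sequence of local moves that transforms one model into the other without cancellation?

\end{document}
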